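# Einstein Gravity from a Topological Action in Thirteen Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Chapline has proposed that gravity in four dimensions originates in an action $\int F_4\wedge F_5\wedge F_4$ for two abelian gauge fields in thirteen dimensions, and has argued that conformal gravity appears when the excitations of $F_5$ are neglected. We show that when $F_5$ is retained the same action contains ordinary general relativity exactly. From a tetrad and a spin connection we construct explicit complex forms $F_4$ and $F_5$ on a bundle over spacetime with compact fibre $S^4\times S^3\times D^2$. They satisfy all the field equations of the action if and only if the connection is torsion free and the metric is Ricci flat. The action reduces to the chiral Einstein–Hilbert action, and the symplectic potential to that of Ashtekar. Thus vacuum Einstein gravity, with both graviton polarizations, is a consistent truncation of the 13-dimensional theory.

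## 1. Introduction

A theory that does not assume a spacetime geometry must explain where the metric and its field equations come from. One attractive possibility is that they descend from a metric-free theory of differential forms in more dimensions. Chapline [1] suggested a particular such theory, related to a 12-dimensional Chern–Simons coupling found in F-theory [2]. He argued that it can be interpreted as conformal gravity, and conjectured that ordinary gravity appears when its topological invariance is spontaneously broken. The difficulty with any proposal of this kind is consistency. It is not enough that an ansatz reproduces a gravitational action, because the equations for all the discarded components must hold as well.

Several later constructions come close. Topological M-theory contains self-dual gravity [3]. Herfray, Krasnov, Scarinci and Shtanov [4] lifted a different 4-dimensional theory of gravity to seven dimensions, and asked whether general relativity itself can be obtained from a higher-dimensional theory of forms. Krasnov [5] obtained it from a 3-form in seven dimensions, up to corrections of higher order in the curvature and with the internal radius held fixed; the full reduction is a scalar-tensor theory [6]. Reductions of non-abelian Chern–Simons gravity, whose gauge fields already include a frame and a spin connection, lead to conformal gravity [7] and to the Einstein action [8], although the truncation in ref. 8 is not consistent in general. Within four dimensions, gravity has recently been derived from BF theories by integrating out fields [9] and by gauging a Lorentz symmetry [10]. Abelian $p$-form Chern–Simons theories are known to have local degrees of freedom [11], and Smolin [12] has found quasi-topological sectors of the 11-dimensional example. As far as we know, general relativity has not been found in either that theory or the theory of ref. 1.

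The action of ref. 1 is

$$I=\int_{M_{13}}F_4\wedge F_5\wedge F_4, \tag{1}$$

where locally $F_4=dC_3$ and $F_5=dC_4$. As in ref. 1 the fields are complex and are integrated over a real section, which we call $M_{13}$. From now on we omit wedge symbols. The variation of (1) is supported on the boundary $M_{12}$:

$$\delta I=\int_{M_{12}}\big(\delta C_4\,F_4F_4+2\,\delta C_3\,F_5F_4\big). \tag{2}$$

The complete field equations are therefore

$$F_4F_4=0,\qquad F_4F_5=0\qquad\text{on } M_{12}, \tag{3}$$

and they follow from the boundary Lagrangian $C_4F_4F_4$. In ref. 1, $F_5$ is replaced by a delta function, which leaves $\int F_4F_4$ in eight dimensions. That action gives no equation in the interior and only $F_4=0$ on its boundary, so the equations of conformal gravity have to be supplied from outside. We will instead let $F_5$ depend on the geometry.

In section 2 we associate fields $F_4$ and $F_5$ with every tetrad and spin connection on a 4-manifold. In section 3 we prove that **these fields satisfy (3) if and only if the torsion and the Ricci tensor vanish**. In section 4 we prove that **the action (1) equals a nonzero constant times the chiral Einstein–Hilbert action, and that its symplectic potential is that of general relativity**. No limit is taken, and no restriction is placed on the Weyl tensor. For complex forms and zero cosmological constant, this answers the question of ref. 4 in the affirmative.

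## 2. A 12-dimensional formulation for general relativity

Let $M$ be a 4-manifold with two rank two spinor bundles $S_+$ and $S_-$, carrying $SL(2,\mathbb C)$ connections $A$ and $\tilde A$. Let $\theta^{AA'}$ be a nondegenerate complex tetrad with values in $S_+\otimes S_-$. Every Riemannian or Lorentzian spin manifold provides such data, and locally so does every metric. We reduce both structure groups to $SU(2)$ in order to choose a real section, but the connections need not respect this reduction.

For forms $a,b$ with values in $S_+$ we write

$$\langle a,b\rangle=a^0b^1-a^1b^0 . \tag{4}$$

This pairing is symmetric if both forms have odd degree, and antisymmetric otherwise. Let $D=d+A$ and $R=dA+AA$. Since $R$ is a traceless $2\times2$ matrix with commuting entries,

$$\langle Ra,b\rangle=-\langle a,Rb\rangle,\qquad RR=q\,\mathbf 1,\qquad q=\tfrac12\operatorname{tr}RR . \tag{5}$$

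We also have $DR=0$ and $dq=0$.

The first factor of our internal space is the 3-sphere of frames $u\in SU(2)$ of $S_-$. In such a frame the tetrad becomes a pair of $S_+$-valued 1-forms, $(\psi,\phi)^T=u\theta$, where $u$ acts on the primed index. These are the variables of Tung and Jacobson [13], and the metric is $ds^2=2(\psi^0\phi^1-\psi^1\phi^0)$ with symmetric products. We define 1-forms $h,e,f$ on the frame bundle by

$$\begin{pmatrix}h&e\\ f&-h\end{pmatrix}=du\,u^{-1}-u\tilde Au^{-1}. \tag{6}$$

Together with the components of $\psi$ and $\phi$ they form a coframe on this bundle. The structure equations are

$$D\psi=h\psi+e\phi+T_\psi,\qquad D\phi=f\psi-h\phi+T_\phi, \tag{7}$$

$$dh=ef+r_0,\qquad de=2he+r_+,\qquad df=-2hf+r_- . \tag{8}$$

Here $(T_\psi,T_\phi)^T=uT$ is the torsion, and $r_0,r_\pm$ are the entries of $-u\tilde Ru^{-1}$, with $\tilde R$ the curvature of $\tilde A$. The forms $\psi,\phi,T,R,r_0,r_\pm$ are horizontal, meaning that they involve only the differentials of $M$. We will repeatedly use the fact that *a product of horizontal degree greater than four vanishes*.

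When $T=0$, applying $D$ to (7) gives the first Bianchi identity,

$$R\psi=r_0\psi+r_+\phi,\qquad R\phi=r_-\psi-r_0\phi . \tag{9}$$

This says that the two halves of the Riemann curvature act oppositely on the tetrad. Hence $R\theta$ is a nonzero multiple of the dual curvature acting on the tetrad, which is the Einstein 3-form. The vacuum Einstein equations are thus

$$T=0,\qquad R\psi=R\phi=0 . \tag{10}$$

The 4-form $\langle R\psi,\phi\rangle$ is antisymmetric in $\psi$ and $\phi$, and so does not depend on $u$. It is the chiral Lagrangian of Samuel, Jacobson and Smolin [14]. Its Euler–Lagrange equations for $\theta$ and $A$ state that $A$ is one half of the Levi-Civita connection and that the Ricci tensor vanishes [13,14]. For $T=0$,

$$\langle R\psi,\phi\rangle=\tfrac14\,\mathcal R\,\mathrm{vol},\qquad \mathrm{vol}=\psi^0\psi^1\phi^0\phi^1, \tag{11}$$

where $\mathcal R$ is the scalar curvature. The coefficient can be checked on the unit sphere, where $\mathcal R=12$ and $R^A{}_B=\frac12\epsilon_{BC}(\psi^A\phi^C-\phi^A\psi^C)$.

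The second factor of the internal space is a 4-sphere inside the complex quadric

$$t+w^2=1,\qquad t=\langle\sigma,\rho\rangle,\qquad \sigma,\rho\in S_+,\quad w\in\mathbb C . \tag{12}$$

For $x\in S_+$ put $\hat x=(-\bar x^1,\bar x^0)$, so that $\langle x,\hat x\rangle=|x|^2$. For real $y$ with $|x|^2+y^2=1$ we set

$$\sigma=\big(1-i\varepsilon(1+y)\big)x,\qquad \rho=\big(1+i\varepsilon(1-y)\big)\hat x,\qquad w=y+i\varepsilon(1-y^2). \tag{13}$$

Factorizing $1-w^2$ shows that (12) holds for every real $\varepsilon$. We take $\varepsilon=1$, so that $w$ vanishes nowhere on the sphere. The construction is $SU(2)$ equivariant and defines a sphere bundle over $M$. On it we introduce

$$\xi=D\sigma,\quad \eta=D\rho,\quad \Xi=\xi^0\xi^1,\quad N=\eta^0\eta^1,\quad \nu=\Xi N,\quad m=\langle R\xi,\eta\rangle . \tag{14}$$

The last factor is the unit disc, with coordinates $s_1,s_2$ and the 1-form $j=s_1ds_2-s_2ds_1$. On the boundary circle $j=dz$, where $z$ is the angle. We let $M_{13}$ be the resulting bundle over $M$ with fibre $S^4\times S^3\times D^2$. Then $M_{12}$ has the compact fibre $K=S^4\times S^3\times S^1$.

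Our fields are made from a 4-form, a 2-form and a second 4-form:

$$Y=wq+\frac{m}{2w}-\frac{\nu}{4w^3},\qquad \alpha=\langle\psi,\xi\rangle,\qquad \beta=\Upsilon\langle\phi,\eta\rangle,\qquad \Upsilon=ef+\tfrac12r_0 . \tag{15}$$

The form $Y$ is modelled on the Thom form of Mathai and Quillen [15], with a radial profile chosen to make its square vanish. The form $d\alpha$ is a version of Sparling's 3-form [16]. With a constant $k\neq0$ we define

$$F_4=Y-d(j\alpha),\qquad C_4=k\beta,\qquad F_5=k\,d\beta . \tag{16}$$

On $M_{12}$ we have $F_4=Y+dz\,d\alpha$. All these forms are smooth and globally defined. They extend holomorphically in the fibre variables away from $w=0$, so for an analytic geometry they come from holomorphic forms in thirteen complex dimensions, as envisaged in ref. 1.

## 3. Einstein's equations as quadratic constraints

We first show that $Y$ is closed and has zero square for every connection $A$. Since $\xi$ is a two-component 1-form, for any $S_+$-valued forms $a$ and $b$

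$$\langle a,\xi\rangle\langle b,\xi\rangle=(-1)^{\deg b}\langle a,b\rangle\,\Xi, \tag{17}$$

and the same holds with $\eta,N$ in place of $\xi,\Xi$. Now $m=\langle R\xi,\eta\rangle=-\langle R\eta,\xi\rangle$, so (5) and (17) give

$$\langle a,\eta\rangle\,m=\langle Ra,\xi\rangle N,\qquad \langle a,\xi\rangle\,m=-\langle Ra,\eta\rangle\,\Xi . \tag{18}$$

We have $D\xi=R\sigma$, $D\eta=R\rho$ and $dt=\langle\sigma,\eta\rangle-\langle\rho,\xi\rangle$. It follows that

$$\begin{aligned}
dm&=\langle RR\sigma,\eta\rangle-\langle R\xi,R\rho\rangle=q\,dt,\\
d\nu&=\langle R\sigma,\xi\rangle N+\langle R\rho,\eta\rangle\,\Xi=dt\,m,
\end{aligned} \tag{19}$$

where the last step is (18) with $a=\sigma$ and $a=\rho$. Also $dt\,\nu=0$, and (12) gives $dw=-dt/2w$. Therefore

$$dY=-\frac{q\,dt}{2w}+\frac{q\,dt}{2w}+\frac{dt\,m}{4w^3}-\frac{dt\,m}{4w^3}=0 . \tag{20}$$

This calculation did not use the dimension of $M$, a fact we will need in section 4. It shows that $F_4$ is closed.

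Taking $a=R\xi$ in (18) gives $mm=2q\nu$. The products $qq$ and $qm$ have horizontal degree greater than four. The products $m\nu$ and $\nu\nu$ contain at least three factors of $\xi$. All four vanish, and so

$$YY=\frac{mm}{4w^2}-\frac{2q\nu}{4w^2}=0 . \tag{21}$$

For the same two reasons only the middle term of $Y$ survives multiplication by $\alpha$ or $\beta$. By (18),

$$Y\alpha=-\frac{1}{2w}\langle R\psi,\eta\rangle\,\Xi,\qquad Y\beta=\frac1{2w}\,ef\,\langle R\phi,\xi\rangle N . \tag{22}$$

Writing $\lambda=\Upsilon\phi$, we also have

$$d\alpha=\langle D\psi,\xi\rangle+\langle R\psi,\sigma\rangle,\qquad d\beta=\langle D\lambda,\eta\rangle+\Upsilon\langle R\phi,\rho\rangle . \tag{23}$$

In view of (20) and (21), the left hand sides of the field equations (3) are

$$F_4F_4=2\,dz\,d(Y\alpha),\qquad F_4F_5=k\,d(Y\beta)+k\,dz\,d\alpha\,d\beta . \tag{24}$$

Suppose now that the Einstein equations (10) hold. Then $Y\alpha=Y\beta=0$ by (22). By (23) the remaining term $d\alpha\,d\beta$ equals $\langle D\psi,\xi\rangle\langle D\lambda,\eta\rangle$, so it suffices to prove that $D\psi^A\,D\lambda^B=0$ for all $A$ and $B$.

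From (8) we have $\Upsilon=\frac12(ef+dh)$, and hence $d\Upsilon=\frac12d(ef)=\frac12(r_+f-e\,r_-)$. With (7) and $T=0$ this gives

$$D\lambda=-hef\,\phi+\tfrac12f\,(r_0\psi+r_+\phi)-\tfrac12(h\,r_0+e\,r_-)\,\phi . \tag{25}$$

We multiply on the left by $D\psi^A=h\psi^A+e\phi^A$. The first term of (25) drops out because it contains both $h$ and $e$. The third term gives $\frac12he\,(r_-\psi^A-r_0\phi^A)\phi^B$. Using the Bianchi identity (9) in this term and in the second, we obtain

$$D\psi^A\,D\lambda^B=\tfrac12\,D\psi^A\,f\,(R\psi)^B+\tfrac12\,he\,(R\phi)^A\phi^B . \tag{26}$$

The right hand side vanishes by (10). The coefficient $\frac12$ in $\Upsilon$ is what makes the curvature assemble into Einstein 3-forms here, leaving no term with the Weyl tensor. Thus every solution of the vacuum Einstein equations gives a solution of (3).

Conversely, suppose that (3) holds, with no assumption on the two connections. At the pole $x=0$, $y=1$ of the 4-sphere we have $\sigma=\rho=0$, $w=1$, $\xi=(1-2i)\,dx$ and $\eta=d\hat x$. There the forms $\xi,\eta,h,e,f,\psi,\phi,dz$ are a coframe for $M_{12}$. The first equation of (3) gives $Y\,d\alpha=0$, which at the pole becomes

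$$0=Y\langle D\psi,\xi\rangle=-\tfrac12\langle R\,D\psi,\eta\rangle\,\Xi . \tag{27}$$

Hence $h\,R\psi+e\,R\phi+RT_\psi=0$, and the coefficients of $h$ and $e$ give $R\psi=R\phi=0$. These conditions do not involve the coordinates on the 4-sphere, so $Y\beta=0$ everywhere.

By (23) and (24), the second equation of (3) at the pole now gives $D\psi^AD\lambda^B=0$. Up to terms of horizontal degree three or more, $D\lambda=-hef\,\phi+ef\,T_\phi$. The part of $D\psi^AD\lambda^B$ of horizontal degree three is therefore

$$hef\,\big(\psi^AT_\phi^B-T_\psi^A\phi^B\big)=0 . \tag{28}$$

This holds in every frame $u$, and the four products of an entry in the first row of $u$ with an entry in the second are linearly independent functions on $SU(2)$. In vector notation we conclude that $\theta^aT^b=\theta^bT^a$ for all $a$ and $b$.

Let $\iota_a$ denote contraction with the frame dual to $\theta^a$, and put $\tau=\iota_aT^a$. Applying $\iota_a$ and summing gives $2T^b=T^b-\theta^b\tau$, that is, $T^b=-\theta^b\tau$. Applying $\iota_b$ to this gives $\tau=-3\tau$. Hence $T=0$, which completes the proof that (3) is equivalent to (10).

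## 4. Gravitons as boundary excitations

The equivalence of field equations does not yet show that the gravitons are physical in the higher-dimensional theory. That theory has a large gauge symmetry, under which different metrics might become equivalent. We will exclude this by computing the action and the symplectic potential.

Let the tetrad and both connections be arbitrary. From (22)–(24),

$$C_4F_4F_4=2k\,dz\,(Y\beta)\,d\alpha=\frac kw\,dz\,ef\,N\,\langle R\phi,\xi\rangle\langle D\psi,\xi\rangle=\frac kw\,dz\,ef\,\nu\,\langle R\phi,D\psi\rangle . \tag{29}$$

The second term of $d\alpha$ has dropped out by horizontal degree, and the last step is (17). Of the three terms of $D\psi$ in (7), the torsion drops out by horizontal degree and $e\phi$ is annihilated by $ef$. Since $\langle R\phi,h\psi\rangle=h\langle R\psi,\phi\rangle$, we obtain the pointwise identity

$$C_4F_4F_4=k\,\langle R\psi,\phi\rangle\,\mu,\qquad \mu=dz\,hef\,\frac{\nu}{w}. \tag{30}$$

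It remains to integrate $\mu$ over $K$, which we orient so that each of the three integrals below is positive. The circle gives $2\pi$. On the frame sphere, $hef$ restricts to twice the volume form of the unit 3-sphere and gives $4\pi^2$.

On the last factor, $\nu/w$ restricts to the holomorphic volume form of the quadric (12), which is closed and is regular at $w=0$. We may therefore deform $\varepsilon$ to zero in (13). There $\nu/w=4\,d^4x/y$ is four times the volume form of the unit 4-sphere, and its integral is $32\pi^2/3$. Thus $\int_K\mu=256\pi^5/3$.

Since $F_4F_5F_4=d(C_4F_4F_4)$, Stokes' theorem gives

$$I=\frac{256\pi^5k}{3}\int_M\langle R\psi,\phi\rangle . \tag{31}$$

If $M$ is not closed, (31) is to be read as an equality of Lagrangians up to a total derivative. For the Levi-Civita connection, (11) turns it into the Einstein–Hilbert action

$$I=\frac{64\pi^5k}{3}\int_M\mathcal R\,\mathrm{vol}. \tag{32}$$

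The constant $k$ fixes Newton's constant. It is imaginary in Lorentzian signature, where $\mathrm{vol}=\pm i\sqrt{-g}\,d^4x$.

The connection $\tilde A$ does not appear in (31), and we may set it equal to its Levi-Civita value. Then (16) is an ansatz in $\theta$ and $A$ alone, and by section 3 the full equations (3) hold exactly when the Euler–Lagrange equations of (31) do. This is what is meant by a consistent truncation.

We turn to the symplectic potential. The variation of $C_4F_4F_4$ is the integrand of (2) plus $d\Theta$, where

$$\Theta=2\,C_4F_4\,\delta C_3 . \tag{33}$$

To find $\delta C_3$, regard a family of connections $A_s$ as one connection over $M\times\mathbb R$, with curvature $R+ds\,\delta A$. The $ds$ component of (20) then gives

$$\delta Y=d\gamma,\qquad \gamma=\frac1{2w}\langle\delta A\,\xi,\eta\rangle+w\operatorname{tr}(R\,\delta A). \tag{34}$$

We define $C_3$ for all connections by integrating $\gamma$ along straight lines from a reference connection and adding $-dz\,\alpha$. The same argument with two parameters shows that $\delta C_3=\gamma-dz\,\delta\alpha$ up to an exact form. On a solution $C_4F_4$ is closed, so this exact form changes $\Theta$ only by a total derivative, which we drop.

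On a solution $Y\beta=0$, and (33) becomes $\Theta=-2k\,dz\,\beta\,\gamma\,d\alpha$. The second term of $\gamma$ drops out by horizontal degree. We now apply (17) twice, using $\langle\phi,\delta A\,\xi\rangle=\langle\delta A\,\phi,\xi\rangle$, and then substitute (7):

$$\beta\,\gamma\,d\alpha=\frac{\nu}{2w}\,\Upsilon\,\langle\delta A\,\phi,D\psi\rangle=-\frac{\nu}{2w}\,hef\,\langle\delta A\,\psi,\phi\rangle . \tag{35}$$

Therefore

$$\Theta=k\,\langle\delta A\,\psi,\phi\rangle\,\mu . \tag{36}$$

Its integral over $K$ is the symplectic potential of (31), with the same normalization. This is Ashtekar's potential [17], in which $A$ is conjugate to the 2-forms $\psi^{(A}\phi^{B)}$.

It follows that the 12-dimensional presymplectic form, evaluated on the lift of a closed hypersurface in $M$, pulls back to the presymplectic form of general relativity. The same holds on an open hypersurface for perturbations of compact support. Gauge transformations with compactly supported parameters are null directions of the presymplectic form [18]. So a linearized Einstein solution that pairs nontrivially with another cannot be such a gauge transformation in twelve dimensions. Both graviton polarizations are therefore physical degrees of freedom of (1). Since the canonical decomposition of (31) is known to give the Ashtekar constraints [14,17], the relation to these constraints anticipated in ref. 1 also becomes exact in this sector.

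## 5. Conclusion

We have shown that the action of ref. 1, with no added fields or terms, contains vacuum general relativity. Every Ricci-flat spin manifold, including the Kerr solution and nonlinear gravitational waves, lifts to an exact solution. The Einstein–Hilbert action and its symplectic structure are inherited from (1).

The construction also gives a concrete meaning to the suggestion that the metric is an order parameter. At the pole of the 4-sphere, contracting $F_4$ with $\partial_z$ on a solution gives $\langle h\psi+e\phi,\xi\rangle$, from which the tetrad can be read off. The interior of $M_{13}$ remains topological, and the gravitons live in the boundary values of the fields.

Our result is classical and concerns vacuum gravity with zero cosmological constant. We have not derived matter couplings or the Weyl action, although Ricci-flat metrics do solve the equations of conformal gravity. The fields (16) are complex even for a real metric, because the sphere (13) must avoid the pole of $Y$. Equations (3) also have other solutions, and we have not shown that the Einstein sector is dynamically preferred. Whether the other sectors can supply the matter and gauge fields hoped for in ref. 1 remains open.
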